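# Finding Bugs with One Strategy: A Simpler Proof for Refuters of Resolution Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A refuter for a proof complexity lower bound receives an alleged proof that beats the bound and must point to a wrong line. Li, Li and Ren showed that refuters for resolution *width* lower bounds are PLS-complete for the pigeonhole principle and Tseitin formulas. They also showed that refuters for *size* lower bounds are rwPHP(PLS)-complete for these formulas and for random $k$-CNFs. We give a short proof of their theorem.

- One argument replaces their three random restriction arguments. Starting from any Delayer strategy for width, it draws random literals and skips those that the strategy refuses.
- Both hardness results come from a single gadget.

The proof slightly improves the constants and covers random $k$-CNFs for all $k\ge3$. It also establishes the non-uniform form of their conjecture that the size-width tradeoff of Ben-Sasson and Wigderson has refuters in rwPHP(PLS).

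## 1 Introduction

Resolution needs exponentially many lines to refute the pigeonhole principle [Hak85]. Any shorter list of clauses posing as a refutation therefore has an error somewhere. Li, Li and Ren [LLR26] asked how hard it is to find one.

> **Problem 1.1 (Informal).** With query access to an alleged resolution refutation that violates a known lower bound, locate an invalid line.

The complexity of this *refuter problem* measures the reasoning needed to prove the lower bound. The main theorem of [LLR26] (their Theorem 1.2) determines it for the classical hard formulas. We prove that theorem in the following form. All terms are defined in Sections 3 and 6.

**Theorem 1.2 (Main Result).** *The following hold for all large $n$.*

1. *The refuter problems for these width lower bounds are PLS-complete:*
   - *width $n/3$ (even $n$) for the extended pigeonhole principle;*
   - *monotone width $2n^2/9$ for the pigeonhole principle;*
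   - *width $e(G)$ for Tseitin formulas.*
2. *The refuter problems for these size lower bounds are rwPHP(PLS)-complete:*
   - *size $1.01^n$ (even $1.012^n$) for the pigeonhole principle;*
   - *size $1.01^{n/d}$ (even $1.28^{n/d}$) for Tseitin formulas on $d$-regular graphs with $e(G)\ge n$;*
   - *size $(1+\varepsilon)^n$, with probability $1$, for random $k$-CNFs with $cn$ clauses, where $k\ge3$, $c\ge0.7\cdot2^k$ and $\varepsilon=\varepsilon(k,c)>0$.*

*As in [LLR26], the reductions are uniform except for random $k$-CNFs.*

The new proof is simpler in three respects.

- **One size argument.** In [LLR26], each of the three families has its own restrictions, its own encoding of bad restrictions, and a width bound for the restricted formula. We need only a width bound for the *unrestricted* formula. Theorem 4.4 does the rest.
- **Random formulas need only expansion.** The proof in [LLR26] runs through the full argument of Chvátal and Szemerédi [CS88], with its systems of distinct representatives. We use one union bound, which we prove.
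- **One hardness gadget.** All lines of our alleged refutations belong to chains of a single kind, and one recurrence gives their clauses.

Apart from textbook facts, the only external result we use is the existence of expander graphs, which supplies hard Tseitin instances. We do not revisit the bounded arithmetic results or the applications in [LLR26].

### 1.1 Further Related Works

**Ideas we reuse.** Our strategies are those of Pudlák [Pud00] and Atserias and Dalmau [AD08], with variables allowed to take many values. The width arguments by critical assignments and boundaries come from [Hak85, CS88, BP96, BW01]. Descending through a proof in PLS, and compressing the random choices given a surviving wide clause, follow [LLR26]; see also [Sch97]. Section 5 streamlines the hardness reductions of [LLR26], which build on [AM20, dRGN+21].

**The size-width tradeoff.** The closest ancestor of Theorem 4.4 is the tradeoff of Ben-Sasson and Wigderson [BW01], itself based on [CEI96]. From it we take the observation that a literal can either be set to true at a small cost or be treated as false for free. Their proof selects literals by counting over the whole refutation, which is the obstacle identified in [LLR26, Section 6.5]. Khaniki, Pich and Sokolov [KPS26] likewise note the lack of a general way to randomize such choices. Our contribution is to make these choices at random, without looking at the refutation. Random play against width strategies has been used for lifted formulas in [AI25].

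**Later formalizations.** Davis and Robere [DR26] treat lower bounds for bounded-depth Frege. Arteche, de Rezende, Khaniki and Risse [AdRKR26] treat resolution lower bounds in the polynomial-size regime. We know of no earlier simplification of Theorem 1.2.

**Paper organization.** Section 2 sketches the proof and Section 3 fixes definitions. Section 4 turns strategies into refuters, and Section 5 proves hardness. Section 6 supplies the strategies and completes the proof of Theorem 1.2.

## 2 Technical Overview

A width lower bound is witnessed by a family $\mathcal H$ of "hard" clauses. It contains $\bot$ and no axiom, and every narrow hard clause has a hard premise. Walking from $\bot$ through hard clauses is a local search that stops at an invalid line or a wide one.

For size, we first build a random hard clause $R$. We draw $t$ literals, and for each drawn literal $\ell$ we add $\neg\ell$ to $R$ if $R$ stays hard. Call $\ell$ *free* if this addition is possible. We then repeat the walk, replacing each clause by the disjunction of $R$ and its free literals.

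The walk stops at an invalid line or at a clause with many free literals. In the second case, every draw missed those literals, so the clause lets us compress the sequence of draws. The weak pigeonhole principle says that not all sequences can be compressed.

Skipping is what keeps the formula hard. For comparison, [LLR26, Section 6.3] gives random values to $n/10$ random edges of a constant-degree graph. This typically isolates vertices and falsifies a Tseitin axiom, so the width bound for connected graphs does not apply as stated there. Our process cannot falsify an axiom.

For hardness, we fold the depth-$\nu$ brute-force refutation of a $\nu$-variable formula so that every level has $2M$ clauses. An alleged surjection $[M]\to[2M]$ does the folding, and the result can be wrong only where the surjection fails.

## 3 Preliminaries

Write $[n]=\{0,\dots,n-1\}$. A clause is a set of literals, and the clauses of a CNF $F$ are its *axioms*.

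### 3.1 Refuter Problems

An alleged refutation $\Pi$ of $F$ has lines $0,\dots,L-1$, which we number *starting from the conclusion*. Line $i$ holds a clause $C_i$, a rule, and pointers to its premises. It is *valid* if all of the following hold:

- Each premise is an axiom or a line $j>i$.
- $C_i$ is obtained by resolution (from $D\vee x$ and $E\vee\neg x$ infer $D\vee E$) or by weakening (from $D$ infer $D\vee E$), as its rule claims.
- If $i=0$, then $C_i=\bot$.

The *refuter problem for size $L$* asks for an invalid line of $\Pi$. The *refuter problem for width $w$* asks the same when $L$ is arbitrary but each line has room for fewer than $w$ literals.

### 3.2 Decision Tree TFNP

A reduction computes each entry of the new instance, and translates each solution back, by a decision tree of polylogarithmic depth. It is *uniform* if these trees are computed in polylogarithmic time. Its *block-depth* is the number of lines or function values that a tree reads. As in [LLR26], the inputs have length exponential in the formula parameter $n$, so $\mathrm{poly}(n)$ time counts as efficient.

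**Iter.** The input is a function $S:[K]\to[K]$. Call a node $a$ *live* if $a=0$ or $S(a)\ne a$. A solution is a live node $a$ such that $S(a)$ is not a live node larger than $a$.

This restates the usual three cases: $a=S(a)=0$, or $S(a)<a$, or $a<S(a)=S(S(a))$. PLS is the class of problems that reduce to Iter.

**rwPHP(PLS).** The input consists of a function $f:[M]\to[M']$ with $M'\ge2M$ and, for each $y\in[M']$, an Iter instance $I_y$ on $[K]$ and a function $g_y:[K]\to[M]$. A solution is a pair $(y,a)$ such that $a$ solves $I_y$ and $f(g_y(a))\neq y$.

The same name denotes the class of problems that reduce to this one. We may assume $M'=2M$, by discarding all $y\ge2M$ and resetting values of $f$ outside $[2M]$ to $0$.

### 3.3 Encodings and Strategies

We measure clauses in a way that covers both ordinary and monotone width.

An *encoding* consists of a set $U$ of $N$ *points*, partitioned into *cells* of size at most $\Delta+1$, and a point $u_x$ for each variable $x$. For $u\in U$, let $\bar u$ be the set of the other points in the cell of $u$. Define
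$$\langle x\rangle=\{u_x\},\qquad \langle\neg x\rangle=\bar u_x,\qquad \langle C\rangle=\bigcup_{\ell\in C}\langle\ell\rangle .$$

In the *standard encoding*, the points are the literals, the cells are the pairs $\{x,\neg x\}$, and $u_x=x$. Thus $\langle C\rangle=C$ and $\Delta=1$. Only Section 6.1 uses a different encoding.

**Definition 3.1.** A *$w$-strategy* for $F$ is a family $\mathcal H$ of subsets of $U$ with these properties.

- **(H1)** $\emptyset\in\mathcal H$, and $\mathcal H$ is closed under taking subsets.
- **(H2)** No cell is in $\mathcal H$, and $\langle A\rangle\notin\mathcal H$ for every axiom $A$.
- **(H3)** If $X\in\mathcal H$, $|X|<w$ and $u\in U$, then $X\cup\{u\}\in\mathcal H$ or $X\cup\bar u\in\mathcal H$.

The strategy is *efficient* if membership in $\mathcal H$ is decidable in polynomial time.

## 4 Refuters from a Strategy

Fix a $w$-strategy $\mathcal H$ for $F$ and an alleged refutation $\Pi$ with $L$ lines. The reductions in this section use $\mathcal H$ only through membership tests, so they are uniform when $\mathcal H$ is efficient.

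### 4.1 Refuters for Narrow Resolution Proofs

**Definition 4.1.** Given $R\in\mathcal H$ and $\Lambda\subseteq U$, put $C^*=R\cup(\langle C\rangle\cap\Lambda)$. A clause $C$ is *active* if $C^*\in\mathcal H$. It is *fat* if it is active and $|C^*|\ge w$.

**Lemma 4.2.** *Suppose that no axiom is active. Then there is an Iter instance, computable from $\Pi$ in block-depth $2$, each of whose solutions is a line that is invalid or holds a fat clause.*

*Proof.* The nodes are $0,\dots,L$. Let $S(L)=L$, and let $S(i)=i$ if $C_i$ is inactive. If $C_i$ is active, let $S(i)$ be the first premise of line $i$ if that premise is active, and its last premise otherwise. When the chosen premise is not a line $j>i$, set $S(i)=L$ instead. Thus $L$ is not live, and a line $j>0$ is live exactly when $C_j$ is active.

Let $i$ be a solution, and suppose that line $i$ is valid. Then $C_i$ is active: for $i>0$ this holds because $i$ is live, and for $i=0$ because $\bot^*=R$. No premise of line $i$ is active, since otherwise $S(i)$ would be a live line larger than $i$.

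By (H1), line $i$ is therefore not a weakening. So it resolves two inactive premises $P,Q$ on a variable $x$. With $u=u_x$ we have
$$P^*\subseteq C_i^*\cup\{u\},\qquad Q^*\subseteq C_i^*\cup\bar u .$$
By (H1), neither right-hand side is in $\mathcal H$. Now (H3) gives $|C_i^*|\ge w$. ∎

**Theorem 4.3.** *Finding a line $i$ that is invalid or has $|\langle C_i\rangle|\ge w$ reduces to Iter in block-depth $2$.*

*Proof.* Apply Lemma 4.2 with $R=\emptyset$ and $\Lambda=U$. No axiom is active, by (H2). ∎

### 4.2 Refuters for Short Resolution Proofs

**Theorem 4.4.** *Let $w<N$ and $t\ge0$ be integers, and put $q=w-t\Delta$. Suppose that $|\langle A\rangle|\le q$ for every axiom $A$, and that*
$$2L\le\exp(tq/N).$$
*Then the refuter problem for size $L$ reduces to rwPHP(PLS) in block-depth $2$.*

*Proof.* For $R\in\mathcal H$, let $\Lambda(R)=\{u\in U: R\cup\bar u\in\mathcal H\}$ be the set of *free* points. Each sequence $y=(u_0,\dots,u_{t-1})\in U^t$ determines sets
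$$R_0=\emptyset,\qquad R_{j+1}=\begin{cases}R_j\cup\bar u_j&\text{if }u_j\in\Lambda(R_j),\\ R_j&\text{otherwise.}\end{cases}$$
Put $R=R_t$ and $\Lambda=\Lambda(R)$. Then $R\in\mathcal H$ and $|R|\le t\Delta$. By (H1), $\Lambda\subseteq\Lambda(R_j)$ for every $j$. For each $y$, we use Definition 4.1 with this $R$ and $\Lambda$.

**Step 1: no axiom is active.** Suppose that an axiom $A$ has $A^*\in\mathcal H$. Starting from $X=A^*$, we add the missing points of $\langle A\rangle$ to $X$ one at a time, staying inside $\mathcal H$.

A missing point $u$ is not in $\Lambda$, so $X\cup\bar u\supseteq R\cup\bar u$ is not in $\mathcal H$. Also $|X|<|R\cup\langle A\rangle|\le t\Delta+q=w$. So (H3) gives $X\cup\{u\}\in\mathcal H$. In the end $R\cup\langle A\rangle\in\mathcal H$, contrary to (H1) and (H2).

Let $I_y$ be the Iter instance given by Lemma 4.2.

**Step 2: a fat clause compresses $y$.** Let $C$ be fat, and put $T_j=\langle C\rangle\cap\Lambda(R_j)$. We claim that for every $j<t$,
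$$|T_j|\ge q\qquad\text{and}\qquad u_j\notin T_j .$$
The first statement holds because $T_j\supseteq C^*\setminus R$. For the second, suppose that $u_j\in T_j$. Then $\bar u_j\subseteq R$, and hence $u_j\in\Lambda$. So $C^*\in\mathcal H$ contains the whole cell $\{u_j\}\cup\bar u_j$, contrary to (H1) and (H2).

Fix an order on $U$, and let $r_j\in[N-q]$ be the rank of $u_j$ in $U\setminus T_j$. Then $C$ and $r=(r_0,\dots,r_{t-1})$ determine $y$. Indeed, once $R_j$ is known we can compute $T_j$, then $u_j$, and then $R_{j+1}$.

**Step 3: the instance.** Let $f:[L]\times[N-q]^t\to U^t$ send $(i,r)$ to the sequence decoded from $C_i$ and $r$ in this way, or to a default value if some rank is out of range. The domain of $f$ has size
$$L(N-q)^t\le LN^t\exp(-tq/N)\le N^t/2 .$$
If $C_i$ is fat with respect to $y$, let $g_y(i)=(i,r)$ with $r$ as in Step 2. Elsewhere $g_y$ takes a default value. Each value of $f$ or $g_y$ reads one line of $\Pi$.

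Let $(y,i)$ be a solution of this instance. Since $f(g_y(i))\ne y$, the clause $C_i$ is not fat. Since $i$ solves $I_y$, line $i$ is invalid. ∎

**Remark 4.5.** Both reductions are defined for any family $\mathcal H$ satisfying (H1) and (H2). To analyze a returned line $i$, we invoked (H3) only in the last sentence of the proof of Lemma 4.2, and in Step 1 for those premises of line $i$ that are axioms. These are polynomially many explicit pairs $(X,u)$. So without (H3), the reductions return either the required line or a pair at which (H3) fails.

## 5 Hardness of Refuting Resolution Proofs

Fix an axiom $A_0$ of $F$. Given an Iter instance $S:[K]\to[K]$ and a clause $D$, the *chain* for $(S,D)$ consists of $K$ consecutive lines, indexed by $a\in[K]$.

- If $a$ is not live, line $a$ holds $A_0$, as a weakening of that axiom.
- If $a$ is live but not a solution, line $a$ holds $D$, as a weakening of line $S(a)$.
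- If $a$ is a solution, line $a$ holds $D$ and is called an *exit*. Its justification is supplied separately.

The first line of the chain, its *head*, holds $D$. In the second case, $S(a)$ is a live node larger than $a$, so that line holds $D$ too. Hence only exits can be wrongly justified. Each line needs two queries to $S$.

### 5.1 Hardness of Refuting Narrow Resolution Proofs

**Theorem 5.1.** *If $|\langle A_0\rangle|<w$, then Iter reduces, in block-depth $2$, to finding an invalid line in an alleged refutation of $F$ whose clauses all have fewer than $w$ points.*

*Proof.* Take the chain for $(S,\bot)$, and declare each exit to be a weakening of $A_0$. ∎

### 5.2 Hardness of Refuting Short Resolution Proofs

**Theorem 5.2.** *Let $F$ be an unsatisfiable CNF in $x_1,\dots,x_\nu$, and let $L\ge2(\nu+1)MK$. Then rwPHP(PLS) with parameters $M,K$ reduces to the refuter problem for size $L$ in block-depth $\nu+3$.*

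*Proof.* For $0\le t\le\nu$ and $y\in[2M]$, define clauses $D_{t,y}$ by $D_{0,y}=\bot$ and, for $z\in[M]$,
$$D_{t+1,\,2z}=D_{t,f(z)}\vee x_{t+1},\qquad D_{t+1,\,2z+1}=D_{t,f(z)}\vee\neg x_{t+1}.$$
The clause $D_{t,y}$ has one literal for each of $x_1,\dots,x_t$, and it is computed with $t$ queries to $f$.

Let chain $(t,y)$ be the chain for $(I_y,D_{t,y})$. List these chains in lexicographic order, and pad to $L$ lines with copies of $A_0$. Line $0$ holds $\bot$. Justify an exit $a$ of chain $(t,y)$ as follows.

- If $t=\nu$, the unique assignment falsifying $D_{\nu,y}$ also falsifies some axiom. Declare the exit to be a weakening of that axiom. This is valid.
- If $t<\nu$, let $z=g_y(a)$. Declare the exit to be the resolvent on $x_{t+1}$ of the heads of chains $(t+1,2z)$ and $(t+1,2z+1)$. That resolvent is $D_{t,f(z)}$, so this is valid when $f(z)=y$.

Thus every invalid line is an exit $a$ of a chain $(t,y)$ with $f(g_y(a))\ne y$, and $(y,a)$ is a solution. ∎

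For formulas of size $\mathrm{poly}(n)$ and $L=2^{\Omega(n)}$, we can take $n=\Theta(\log MK)$, and the reduction is efficient. This covers all size bounds in Theorem 1.2.

## 6 Refuters for Specific Formulas

It remains to exhibit strategies. Two of them come from the same lemma.

A *selection* picks one point from each cell. It *avoids* a set $X$ if it picks no point of $X$. Let $V$ be a set of size $m\ge4$, and suppose that for each $v\in V$ some selections, at least one, are designated *$v$-critical*. Put
$$\mathrm{cri}(X)=\{v\in V:\text{some $v$-critical selection avoids }X\}.$$
Call a subset of $V$ *balanced* if its size lies in $[m/3,\,2m/3]$.

**Lemma 6.1.** *Suppose that $|\mathrm{cri}(\langle A\rangle)|\le1$ for every axiom $A$. Then $\mathcal H=\{X:|\mathrm{cri}(X)|\ge m/3\}$ satisfies (H1) and (H2). If (H3) fails at $(X,u)$, then $\mathrm{cri}(X)$ is balanced.*

*Proof.* We have $\mathrm{cri}(\emptyset)=V$, and $\mathrm{cri}(X)$ shrinks as $X$ grows. No selection avoids a cell, and $1<m/3$. This gives (H1) and (H2).

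A selection that avoids $X$ also avoids $X\cup\{u\}$ or $X\cup\bar u$. If neither set is in $\mathcal H$, it follows that $|\mathrm{cri}(X)|<2m/3$. ∎

### 6.1 Refuters for the Pigeonhole Principle

The formula $\mathrm{PHP}_n$ has variables $x_{ij}$ for pigeons $i\in[n+1]$ and holes $1\le j\le n$. Its axioms are $\bigvee_jx_{ij}$ for each $i$, and $\neg x_{ij}\vee\neg x_{i'j}$ for each $j$ and $i\ne i'$.

Take the variables as points, with $u_x=x$ and one cell per hole. Then $N=n(n+1)$ and $\Delta=n$. The set $\langle C\rangle$ is obtained from $C$ by replacing each $\neg x_{ij}$ with all $x_{i'j}$, $i'\ne i$. Its size is the *monotone width* of $C$. The refuter problem for monotone width $w$ asks for a line that is invalid or has monotone width at least $w$.

**Theorem 6.2.** *For $\mathrm{PHP}_n$, the refuter problem for monotone width $2n^2/9$ is PLS-complete. The refuter problem for size $\gamma^n$ is rwPHP(PLS)-complete for every constant $1<\gamma\le1.012$.*

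*Proof.* A selection gives each hole a pigeon. Call it $v$-critical if it uses every pigeon except $v$. The axiom of pigeon $i$ can be avoided only by $i$-critical selections, and the points of a hole axiom form a cell. So Lemma 6.1 applies with $m=n+1$. Bipartite matching computes $\mathrm{cri}$ in polynomial time.

Let $v\in\mathrm{cri}(X)$, and fix a $v$-critical selection that avoids $X$. It puts each $v'\notin\mathrm{cri}(X)$ in some hole $h$. Giving $h$ to $v$ instead yields a $v'$-critical selection, which cannot avoid $X$. Hence $x_{vh}\in X$.

Different pairs $(v,v')$ give different points of $X$. So $|X|\ge2(n+1)^2/9$ whenever $\mathrm{cri}(X)$ is balanced, and $\mathcal H$ is an efficient $w$-strategy for $w=\lceil2(n+1)^2/9\rceil$. Theorems 4.3 and 5.1 give the first claim, since every axiom has at most $n+1$ points.

For the second claim, take $t=\lfloor n/9\rfloor$. Then $q=w-tn\ge(n+1)^2/9$, which is at least $N/9$ and, for $n\ge8$, at least $n+1$. Theorem 4.4 applies whenever $2L\le\exp(\lfloor n/9\rfloor/9)$. This covers $L\le1.012^n$ for large $n$, because $\exp(1/81)>1.012$. Hardness is Theorem 5.2. ∎

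The extended principle $\mathrm{EPHP}_n$ replaces the axiom of pigeon $i$ by
$$\neg y_{i0},\qquad y_{i,j-1}\vee x_{ij}\vee\neg y_{ij}\quad(1\le j\le n),\qquad y_{in}.$$

**Theorem 6.3.** *For $\mathrm{EPHP}_n$ and $2\le w\le n$, the refuter problem for width $w$ is PLS-complete.*

*Proof.* Use the standard encoding. *Placing* pigeon $i$ in hole $h$ sets $x_{ij}=1$ iff $j=h$, and $y_{ij}=1$ iff $j\ge h$. Let $\mathcal H$ consist of the clauses that can be falsified by placing the pigeons they mention in distinct holes. Membership is a bipartite matching problem.

Property (H1) is immediate. Such a placement satisfies every axiom that mentions only placed pigeons, and it cannot falsify both $x$ and $\neg x$. This gives (H2).

A clause with fewer than $n$ literals leaves a hole unused. So the pigeon of any further variable is already placed or can be placed, and then one literal of that variable is false. This gives (H3). Now apply Theorem 4.3, and Theorem 5.1 with a unit axiom. ∎

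### 6.2 Refuters for Tseitin Formulas

Let $G=(V,E)$ be a connected graph with $n\ge4$ vertices and constant maximum degree $d$. Let $\tau:V\to\{0,1\}$ have odd sum. The Tseitin formula has one variable per edge. For each vertex $v$, it contains the clauses on the incident edges that express $\bigoplus_{e\ni v}x_e=\tau(v)$. The *expansion* $e(G)$ is the least number of edges leaving a balanced vertex set.

Following [LLR26], we let $G$, $\tau$ and a threshold $w$ be part of the input, and we do not promise that $e(G)\ge w$. Instead, the refuter may also answer with a *sparse cut*: a balanced set with fewer than $w$ edges leaving it.

**Theorem 6.4.** *The refuter problem for width $w$ is PLS-complete. For $d$-regular graphs, threshold $w=n$ and constant $1<\gamma\le1.28$, the refuter problem for size $\gamma^{n/d}$ is in rwPHP(PLS). It is rwPHP(PLS)-hard on every explicit family of such graphs with $e(G)\ge n$ whose sizes have at most polynomial gaps.*

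*Proof.* Use the standard encoding. A selection is an assignment, and it avoids a clause exactly when it falsifies it. Call it $v$-critical if it violates the equation of $v$ and no other.

Such assignments exist. After flipping $\tau(v)$, the vertices with $\tau=1$ can be paired up by paths, and we add these paths modulo $2$. An axiom of $v$ is falsified only when the equation of $v$ is violated, so Lemma 6.1 applies with $m=n$. Gaussian elimination computes $\mathrm{cri}$ in polynomial time.

Let an edge $e$ join $v\in\mathrm{cri}(X)$ to $v'\notin\mathrm{cri}(X)$. Take a $v$-critical assignment that avoids $X$, and flip $x_e$. The result is $v'$-critical, so it does not avoid $X$. Hence $X$ contains a literal of $x_e$. It follows that at most $|X|$ edges leave $\mathrm{cri}(X)$, so any failure of (H3) yields a sparse cut.

By Remark 4.5, we may therefore apply Theorems 4.3 and 4.4. The first settles membership for width. In the second, we have $N=dn$ and $w=n$, and we take $t=\lfloor n/2\rfloor$, so $q=\lceil n/2\rceil\ge d$. This allows $L=\exp(n/(4d)-O(1))$, and $\exp(1/4)>1.28$.

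For hardness, we use graphs without sparse cuts. Theorem 5.1 applies whenever $d<w\le e(G)$, for example to $G=K_4$ with $w=4$. Theorem 5.2 applies when $e(G)\ge n$. ∎

Families as in the last sentence of the theorem exist. For every large prime $p\equiv1\pmod4$, [LPS88] constructs a connected $14$-regular graph on $\Theta(p^3)$ vertices whose second largest eigenvalue is $\lambda\le2\sqrt{13}$. At least $(14-\lambda)|W|(n-|W|)/n$ edges leave each vertex set $W$ [AM85], and this exceeds $n$ when $W$ is balanced.

### 6.3 Refuters for Random $k$-CNFs

Fix $k\ge3$ and $c\ge0.7\cdot2^k$. Let $F_n$ consist of $cn$ independent, uniformly random clauses, each on $k$ distinct variables out of $n$. A *boundary variable* of a collection of axioms is a variable that occurs in exactly one of them.

**Lemma 6.5.** *There is a constant $\delta>0$ such that, with probability $1-O(n^{-2})$, the formula $F_n$ is unsatisfiable and any $s$ of its axioms, for $8\le s\le\delta n$, have at least $s/2$ boundary variables.*

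*Proof.* The probability that $F_n$ is satisfiable is at most $2^n(1-2^{-k})^{cn}\le(2\mathrm e^{-0.7})^n$, which is exponentially small.

Let $\beta=k/2+1/4$, and require $\delta\le1/\beta$. If $s$ axioms involve $a$ variables, of which $b$ are boundary variables, then $ks\ge2a-b$. So if $b<s/2$, these axioms lie within a set of $v=\lfloor\beta s\rfloor$ variables. The probability that some $s$ axioms do so is at most
$$\binom{cn}{s}\binom nv\Big(\frac vn\Big)^{ks}\le\Big(\frac{\mathrm ecn}{s}\Big)^s\mathrm e^{\beta s}\Big(\frac{\beta s}{n}\Big)^{(k-\beta)s}\le\Big(B\,(s/n)^{1/4}\Big)^s .$$
Here $B=c\,\mathrm e^{1+\beta}\beta^{k-\beta}$, and we used $k-\beta-1\ge1/4$.

Choose $\delta$ so that also $B\delta^{1/4}\le1/2$. The bound is then at most $B^8(s/n)^2\,2^{8-s}$, and its sum over $s\ge8$ is $O(n^{-2})$. ∎

**Theorem 6.6.** *There is $\varepsilon>0$ such that, with probability $1$ over the sequence $(F_n)$, the refuter problem for size $(1+\varepsilon)^n$ is rwPHP(PLS)-complete under non-uniform reductions that work for all large $n$.*

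*Proof.* By the Borel–Cantelli lemma, the conclusion of Lemma 6.5 almost surely holds for all large $n$. Let $w=\lfloor\delta n/4\rfloor\ge4$. Let $\mu(C)$ be the least number of axioms that together imply the clause $C$. We claim that
$$8\le\mu(C)\le4w\quad\Longrightarrow\quad|C|\ge\mu(C)/2.\tag{1}$$

Take a smallest collection of axioms implying $C$, and a boundary variable $x$ of it, occurring in the axiom $A$. By minimality, some assignment satisfies the rest of the collection and falsifies $C$, and so it falsifies $A$. Flipping $x$ satisfies the whole collection, and hence $C$. Thus $x$ occurs in $C$, and (1) follows from Lemma 6.5.

Use the standard encoding, and let $\mathcal H=\{C:\mu(C)>2w\}$.

- **(H1)** Each axiom excludes at most an eighth of all assignments, so $\mu(\bot)\ge8$. Then (1) gives $\mu(\bot)>4w$. Passing to a subclause cannot decrease $\mu$.
- **(H2)** Axioms and cells have $\mu\le1$.
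- **(H3)** If $C\in\mathcal H$ and $|C|<w$, then (1) gives $\mu(C)>4w$. Since $\mu(C)\le\mu(C\vee x)+\mu(C\vee\neg x)$, one of the two extensions is in $\mathcal H$.

Apply Theorem 4.4 with $N=2n$ and $t=\lfloor w/2\rfloor$, so that $q=\lceil w/2\rceil\ge k$. This allows $L=\exp(\Omega(n))$. Hardness is Theorem 5.2. ∎

Theorems 6.2, 6.3, 6.4 and 6.6 together prove Theorem 1.2.

### 6.4 The Size-Width Tradeoff and Open Problems

The same argument settles the non-uniform form of the first conjecture in [LLR26, Section 6.5].

**Corollary 6.7.** *Let $F$ be an unsatisfiable $k$-CNF in $n$ variables, and let $w\ge k\ge1$. Suppose that $F$ has no refutation whose lines all have fewer than $w$ literals. Then for*
$$L\le\tfrac12\exp\!\big(\lfloor(w-k)/2\rfloor^2/(2n)\big),$$
*the refuter problem for size $L$ reduces non-uniformly to rwPHP(PLS).*

*Proof.* We use the strategy of [AD08]. Call a clause *derivable* if it is an axiom or has a derivation whose lines all have fewer than $w$ literals. Let $\mathcal H$ consist of the clauses that contain neither a cell nor a derivable clause. Properties (H1) and (H2) are immediate.

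If (H3) failed at $(X,x)$, then $x$ would not occur in $X$, and there would be derivable clauses $D\vee x$ and $E\vee\neg x$ with $D,E\subseteq X$. Their resolvent lies in $X$ and has fewer than $w$ literals. It is therefore derivable, which contradicts $X\in\mathcal H$.

Since $F$ is unsatisfiable, $w\le n<N$. Apply Theorem 4.4 with $t=\lfloor(w-k)/2\rfloor$, for which $q\ge\max(k,t)$. ∎

Two questions from [LLR26] remain open. Our reduction is uniform given an efficient strategy, but we do not know how to make it uniform given only a solver for the width refuter. We also do not know whether *every* true size lower bound for resolution has a refuter in rwPHP(PLS).
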